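\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal Volume and the $L^2$-Norm of Ricci Curvature]{Minimal Volume and the $L^2$-Norm of Ricci Curvature in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^4,g)$ be a closed Riemannian four-manifold. We show that the infimum of the volumes of conformal metrics with Ricci curvature at least $-3$ is at most $\frac19\int|Ric_g|^2\,dv_g$. The constant is optimal, and no bound on the diameter, the Sobolev constant, or the Weyl tensor is assumed. This follows from a sharp estimate in terms of the Yamabe invariant and the total $\sigma_2$-curvature, for which we also determine the cases of equality. Consequently, in dimension four, every topological lower bound for the volume under a pointwise Ricci bound is also a lower bound for the scale-invariant integral norm of the Ricci tensor.
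\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

Throughout, manifolds are smooth, closed and connected. If a metric on $M^n$ satisfies
\begin{align}\label{RicLB}
Ric_g\geq-(n-1)g,
\end{align}
then the topology of $M^n$ can force its volume to be large. Gromov \cite{Gr82} showed that the simplicial volume satisfies $\|M^n\|\leq C_n\Vol(g)$, and that it vanishes when $\Vol(g)$ is below a dimensional threshold. By work of Besson-Courtois-Gallot \cite{BCG}, if $n\geq3$ and $M^n$ admits a map of degree $d$ to a closed hyperbolic manifold $X^n$, then $\Vol(g)\geq|d|\Vol(X^n)$. If $M^n$ is aspherical, then each of its $L^2$-Betti numbers is at most $C_n\Vol(g)$; this was stated by Gromov and proved by Sauer \cite{Sauer}.

Condition (\ref{RicLB}) fixes a scale, so each of these results is an estimate involving the scale-invariant quantity $\|Ric\|_{\infty}^{n/2}\Vol$. One would like to replace this by $\int|Ric|^{n/2}\,dv$. For $p>n/2$ there is a well developed comparison theory under $L^p$-bounds on the Ricci curvature, due to Gallot \cite{Gallot} and Petersen-Wei \cite{PW}. However, its constants degenerate as $p\rightarrow n/2$.

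In dimension four the critical exponent is two, and the $L^2$-norm of the Ricci tensor is the quantity that enters the Chern-Gauss-Bonnet formula. LeBrun \cite{LeBrun} used Seiberg-Witten theory to study both the infimum of $\int|Ric|^2\,dv$ and the minimal volume associated to (\ref{RicLB}). We will also need a conformal version of the latter.

\subsection{The minimal Ricci volume}

\begin{definition}
The {\em minimal Ricci volume} of a conformal class $[g]$ on $M^4$ is
\begin{align*}
\cV(M^4,[g])=\inf\big\{\Vol(\hat g)\,:\,\hat g\in[g],\ Ric_{\hat g}\geq-3\hat g\big\}.
\end{align*}
Its infimum over all conformal classes is denoted by $\Vol_r(M^4)$.
\end{definition}

Rather than extending the results above one at a time, we can ask for a statement that implies all of them:

\begin{question}\label{Q}
Is there a universal constant $C$ such that every closed Riemannian four-manifold satisfies $\Vol_r(M^4)\leq C\int|Ric_g|^2\,dv_g$?
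\end{question}

There is an obvious candidate for $C$. If the derivatives of a conformal factor could be ignored, then $\frac13|Ric_g|\,g$ would satisfy (\ref{RicLB}) and have volume $\frac19\int|Ric_g|^2\,dv_g$. Of course they cannot be ignored. Moreover, an $L^2$-bound allows curvature to concentrate and the manifold to collapse, so the usual smoothing arguments do not apply. Nevertheless, we will see that $\frac19$ is the correct constant.

Let $R$ denote the scalar curvature, $E$ the trace-free Ricci tensor, and $P$ the Schouten tensor. Let $Y=Y(M^4,[g])$ be the Yamabe invariant, and let
\begin{align}\label{kappa}
\kappa=\kappa(M^4,[g])=\int\sigma_2(P)\,dv=\int\Big(\frac1{96}R^2-\frac18|E|^2\Big)\,dv.
\end{align}
Both are conformal invariants, and $Y^2\geq96\kappa$ (see Section \ref{BackSec}). Writing $x_{\pm}=\max\{\pm x,0\}$, our main result reads:

\begin{theorem}\label{Main}
For every closed Riemannian four-manifold,
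\begin{align}\label{MainIneq}
Y_{-}\ \leq\ 12\,\cV(M^4,[g])^{1/2}\ \leq\ \Big(\sqrt{Y^2-96\kappa}-Y\Big)_{+}.
\end{align}
If $\cV(M^4,[g])>0$, then equality holds on the right if and only if $[g]$ contains a Yamabe minimizer whose Ricci tensor has constant eigenvalues $(-3,\mu,\mu,\mu)$, with $\mu\geq-3$.
\end{theorem}

The lower bound in (\ref{MainIneq}) is elementary. The upper bound gives an affirmative answer to Question \ref{Q}, even within a fixed conformal class:

\begin{theorem}\label{L2Thm}
For every closed Riemannian four-manifold,
\begin{align}\label{Linear}
12\,\cV(M^4,[g])^{1/2}\leq\|R_{-}\|_{L^2}+\sqrt{12}\,\|E\|_{L^2}.
\end{align}
In particular,
\begin{align}\label{L2}
\Vol_r(M^4)\leq\cV(M^4,[g])\leq\frac19\int|Ric_g|^2\,dv_g.
\end{align}
The second inequality in (\ref{L2}) is an equality if and only if $Ric_g$ has constant eigenvalues $(-\lambda,0,0,0)$, with $\lambda\geq0$.
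\end{theorem}

Negative Einstein metrics give equality in (\ref{Linear}). So do compact quotients of $\mathrm{Sol}^3\times\mathbb{R}$, with the metric $dt^2+e^{2t}dx^2+e^{-2t}dy^2+dz^2$, for which $Ric=-2\,dt^2$. The latter also give equality on the right of (\ref{L2}). Hence none of the constants in these bounds for $\cV$ can be lowered.

The results quoted at the beginning now extend to the critical exponent:

\begin{corollary}\label{TopCor}
There are universal constants $C,\epsilon>0$ such that the following hold for every closed, oriented $(M^4,g)$.

\smallskip
\noindent $(i)$ If $M^4$ admits a map of degree $d$ to a closed, oriented hyperbolic manifold $X^4$, then
\begin{align*}
\|R_{-}\|_{L^2}+\sqrt{12}\,\|E\|_{L^2}\geq12\big(|d|\Vol(X^4)\big)^{1/2}.
\end{align*}

\noindent $(ii)$ $\|M^4\|\leq C\int|Ric|^2\,dv$, and $\|M^4\|=0$ if $\int|Ric|^2\,dv<\epsilon$.

\smallskip
\noindent $(iii)$ If $M^4$ is aspherical, then $\int|Rm|^2\,dv\leq C\int|Ric|^2\,dv$.

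\smallskip
\noindent $(iv)$ If $M^4$ admits metrics with $\int|E|^2\,dv$ arbitrarily small, then
\begin{align*}
2\chi(M^4)-3|\tau(M^4)|\geq\frac{3}{2\pi^2}\Vol_r(M^4).
\end{align*}
\end{corollary}

For Einstein metrics, the inequality in $(iv)$ underlies the obstructions of Gromov \cite{Gr82}, Kotschick \cite{Kot} and Sambusetti \cite{Sam}. By $(iv)$, these also obstruct metrics that are only close to Einstein in $L^2$.

Gromov \cite{Gr86} proposed the stronger estimate in which the simplicial volume is bounded by the scalar curvature alone, and any estimate of that kind contains the first assertion of $(ii)$. Theorem \ref{L2Thm} is of a different nature, since it produces a metric with a pointwise Ricci bound. It has no scalar curvature analogue: there are scalar-flat metrics for which $\cV$ is arbitrarily large (Remark \ref{SFRemark}).

The closest precedent is the theorem of Chang-Gursky-Yang \cite{CGY}: if $Y>0$ and $\kappa>0$, then $[g]$ contains a metric of positive Ricci curvature. In that case $\cV=0$, and Theorem \ref{Main} can be viewed as a sharp quantitative extension of this conclusion to all values of $Y$ and $\kappa$.

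There are two steps in the proof. First, we impose the cone condition of \cite{CGY} on the shifted tensor $P+\frac12g$ instead of on $P$. This gives $Ric\geq-3g$, and the integral of $\sigma_2(P+\frac12g)$ is bounded below by a quadratic polynomial in $\Vol(g)^{1/2}$ whose coefficients are conformal invariants. Second, we deform the metric so that $\sigma_2(P+\frac12g)$ tends to zero. Here we use a continuity argument modelled on the proof by Gursky-Viaclovsky \cite{GV} of the Chang-Gursky-Yang theorem. The shift makes the linearized operator invertible, and the deformation can only break down if the volume tends to zero, in which case there is nothing to prove.

We should note the limits of the method. It is specific to dimension four, and it says nothing about the minimal volume defined by two-sided bounds on the sectional curvature. We also do not know whether $Ric_g$ can be replaced by its negative part in (\ref{L2}).

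\subsection{Organization}
Section \ref{BackSec} collects the conformal invariants and the linear algebra we need. In Section \ref{IntSec} we derive the integral formula for the shifted Schouten tensor, and characterize the smooth metrics that attain $\cV$. The results stated above are proved in Section \ref{MainProof}, assuming an existence theorem whose proof is given in the Appendix.

%%%%%%%%%%%%
\section{Background and the cone condition}\label{BackSec}
%%%%%%%%%%%%

\subsection{Conventions and conformal invariants}
In dimension four the Schouten tensor is $P=\frac12(Ric-\frac16Rg)$. Thus $\tr P=\frac16R$, the trace-free part of $P$ is $\frac12E$, and
\begin{align}\label{RicP}
Ric=2P+(\tr P)\,g.
\end{align}
If $\hat g=e^{-2u}g$, then
\begin{align}
P_{\hat g}&=P_g+\nabla^2u+du\otimes du-\tfrac12|du|^2g,\label{Ptrans}\\
Ric_{\hat g}&=Ric_g+2\nabla^2u+(\Delta u)\,g+2\,du\otimes du-2|du|^2g,\label{Rictrans}\\
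\int R_{\hat g}\,dv_{\hat g}&=\int\big(6|du|^2+R_g\big)e^{-2u}\,dv_g,\label{Rtrans}
\end{align}
where $\Delta=\tr\nabla^2$. The Yamabe invariant is
\begin{align*}
Y=\inf_{\hat g\in[g]}\Vol(\hat g)^{-1/2}\int R_{\hat g}\,dv_{\hat g}.
\end{align*}
Applying the Cauchy-Schwarz inequality to (\ref{Rtrans}), we see that every metric in the conformal class satisfies
\begin{align}\label{Ybounds}
-\|R_{-}\|_{L^2}\leq Y\leq\|R\|_{L^2}.
\end{align}

For a symmetric two-tensor $A$ with trace-free part $\mathring A$, let
\begin{align}\label{sigma2}
\sigma_2(A)=\frac12\big((\tr A)^2-|A|^2\big)=\frac38(\tr A)^2-\frac12|\mathring A|^2.
\end{align}
With $W$ the Weyl tensor, and using the full tensor norms, the Chern-Gauss-Bonnet formula reads
\begin{align}\label{CGB}
32\pi^2\chi(M^4)=\int|W|^2\,dv+16\kappa=\int\big(|Rm|^2-4|E|^2\big)\,dv.
\end{align}
In particular $\kappa$ is a conformal invariant. By the solution of the Yamabe problem (see \cite{LP}), $Y$ is attained by a metric of constant scalar curvature. Evaluating (\ref{kappa}) at this metric gives $96\kappa\leq Y^2$.

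If $M^4$ is oriented, then $48\pi^2\tau(M^4)=\int(|W^{+}|^2-|W^{-}|^2)\,dv$. Together with (\ref{CGB}) this implies
\begin{align}\label{HT}
\kappa\leq\pi^2\big(2\chi(M^4)-3|\tau(M^4)|\big).
\end{align}

\subsection{The cone}
Let
\begin{align*}
\Gamma=\{A\,:\,\tr A>0,\ \sigma_2(A)>0\}=\{A\,:\,|A|<\tr A\}.
\end{align*}
This is an open convex cone containing the positive definite tensors, and it depends only on the conformal class. The next lemma is well known (see \cite{CGY}, \cite{GVW}); we include the proof because we need the case of equality.

\begin{lemma}\label{ConeLemma}
If $A\in\overline\Gamma$, then $2A+(\tr A)g\geq0$. If this tensor has a kernel, then the eigenvalues of $A$ are $(-a,a,a,a)$, where $a=\frac12\tr A\geq0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the smallest eigenvalue of $\mathring A$. The other three eigenvalues sum to $-\nu$, so $|\mathring A|^2\geq\frac43\nu^2$, with equality only if they coincide. By (\ref{sigma2}) we have $|\mathring A|^2\leq\frac34(\tr A)^2$. Hence $\nu\geq-\frac34\tr A$, and the smallest eigenvalue of $A$ is at least $-\frac12\tr A$. If it equals $-\frac12\tr A$, then the remaining eigenvalues coincide, and each must be $\frac12\tr A$.
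\end{proof}

%%%%%%%%%%%%
\section{An integral formula}\label{IntSec}
%%%%%%%%%%%%

Define the {\em shifted Schouten tensor} of $g$ by
\begin{align*}
A_g=P_g+\frac12g.
\end{align*}
It vanishes exactly when $Ric_g=-3g$. More precisely, (\ref{RicP}) gives
\begin{align}\label{RicA}
Ric_g+3g=2A_g+(\tr A_g)\,g.
\end{align}
We also define the polynomial
\begin{align*}
q(x)=\frac32x^2+\frac14Yx+\kappa.
\end{align*}
Its coefficients depend only on the conformal class, and its larger root is
\begin{align}\label{Theta}
\Theta=\frac1{12}\Big(\sqrt{Y^2-96\kappa}-Y\Big).
\end{align}

\begin{proposition}\label{IntProp}
If $A_g\in\overline\Gamma$ at every point, then $Ric_g\geq-3g$. Moreover, every metric satisfies
\begin{align}\label{IntForm}
\int\sigma_2(A_g)\,dv_g=\kappa+\frac14\int R_g\,dv_g+\frac32\Vol(g)\ \geq\ q\big(\Vol(g)^{1/2}\big).
\end{align}
\end{proposition}

\begin{proof}
The first statement follows from (\ref{RicA}) and Lemma \ref{ConeLemma}. For the second, $A_g$ and $P_g$ have the same trace-free part, while $\tr A_g=\frac16R+2$. By (\ref{sigma2}),
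\begin{align*}
\sigma_2(A_g)=\sigma_2(P_g)+\frac14R+\frac32.
\end{align*}
Integrating and using the definition of $Y$, we obtain (\ref{IntForm}).
\end{proof}

The next result will be used for the cases of equality. The second half of its proof is a version of the deformation argument of Aubin \cite{Aubin} and Ehrlich \cite{Ehrlich}, carried out with a Morse function as in \cite{Yuan}.

\begin{proposition}\label{AttainProp}
Suppose $Ric_g\geq-3g$. Then $\Vol(g)=\cV(M^4,[g])$ if and only if $-3$ is an eigenvalue of $Ric_g$ at every point.
\end{proposition}

\begin{proof}
Assume $-3$ is an eigenvalue everywhere, and let $\hat g=e^{-2u}g$ satisfy $Ric_{\hat g}\geq-3\hat g$. At a maximum point of $u$, (\ref{Rictrans}) gives
\begin{align*}
-3e^{-2u}g\leq Ric_{\hat g}\leq Ric_g.
\end{align*}
Evaluating on an eigenvector with eigenvalue $-3$, we find $\max u\leq0$. Hence $\Vol(\hat g)\geq\Vol(g)$.

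Conversely, suppose $Ric_g+3g$ is positive definite at some point, and hence on the closure of a small ball $B$. Since $M^4$ is connected, we can compose a Morse function with a diffeomorphism to obtain a function $\phi$ all of whose critical points lie in $B$. Let $w=e^{m\phi}$ and $g_t=e^{-2tw}g$, where $m>0$. By (\ref{Rictrans}),
\begin{align*}
\frac{d}{dt}\big(Ric_{g_t}+3g_t\big)\Big|_{t=0}=2\nabla^2w+(\Delta w)g-6wg\geq\big(m^2|d\phi|^2-Cm-6\big)\,w\,g,
\end{align*}
with $C$ independent of $m$. Fix $m$ so large that the right-hand side is positive definite on the compact set $M^4\setminus B$. Then for small $t>0$ we have $Ric_{g_t}+3g_t>0$ both on $M^4\setminus B$ and on $\overline B$. Since $w>0$, it follows that $\cV(M^4,[g])\leq\Vol(g_t)<\Vol(g)$.
\end{proof}

\begin{remark}\label{SFRemark}
Let $g$ be the product of a two-sphere of curvature $3$ with a closed surface of curvature $-3$. Then $R_g=0$, while $\cV(M^4,[g])=\Vol(g)$ by Proposition \ref{AttainProp}. This tends to infinity with the genus of the surface.
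\end{remark}

%%%%%%%%%%%%
\section{Proof of Theorem \ref{Main} and its consequences}\label{MainProof}
%%%%%%%%%%%%

We write $\cV=\cV(M^4,[g])$. The analytic input is the following result, which is proved in the Appendix.

\begin{theorem}\label{PDEThm}
Let $(M^4,g)$ be a closed Riemannian four-manifold with $\cV>0$. Then there is a sequence $u_j\in C^{\infty}(M^4)$, bounded in $C^2$, such that the metrics $g_j=e^{-2u_j}g$ satisfy

\smallskip
\noindent $(i)$ $A_{g_j}\in\Gamma$ at every point,

\smallskip
\noindent $(ii)$ $\int\sigma_2(A_{g_j})\,dv_{g_j}\rightarrow0$, where $\sigma_2$ is computed with respect to $g_j$.
\end{theorem}

\begin{proof}[The proof of Theorem \ref{Main}]
If $\hat g\in[g]$ and $Ric_{\hat g}\geq-3\hat g$, then $R_{\hat g}\geq-12$. By (\ref{Ybounds}), $Y\geq-12\Vol(\hat g)^{1/2}$. This proves the lower bound in (\ref{MainIneq}).

For the upper bound we may assume $\cV>0$. Let $u_j$ be given by Theorem \ref{PDEThm}. After passing to a subsequence, $u_j\rightarrow u$ in $C^1$, and $\nabla^2u_j\rightharpoonup\nabla^2u$ weakly in $L^2$. Set
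\begin{align*}
V=\int e^{-4u}\,dv_g,\qquad S=\int\big(6|du|^2+R_g\big)e^{-2u}\,dv_g.
\end{align*}
By Proposition \ref{IntProp} we have $Ric_{g_j}\geq-3g_j$, so $V=\lim\Vol(g_j)\geq\cV$. Applying (\ref{IntForm}) to $g_j$, and using (\ref{Rtrans}) to pass to the limit, we get
\begin{align}\label{Limit}
0=\kappa+\frac14S+\frac32V\geq q\big(V^{1/2}\big).
\end{align}
Therefore
\begin{align}\label{Chain}
\cV^{1/2}\leq V^{1/2}\leq\Theta,
\end{align}
which by (\ref{Theta}) is the upper bound in (\ref{MainIneq}).

Now suppose $\cV^{1/2}=\Theta>0$. By (\ref{Chain}) we have $V=\cV$ and $q(V^{1/2})=0$, so (\ref{Limit}) gives $S=YV^{1/2}$. Thus $e^{-u}$ is a positive $C^1$ minimizer of the Yamabe quotient. It is a weak solution of the Yamabe equation, hence smooth. So $h=e^{-2u}g$ is a Yamabe minimizer, with constant scalar curvature and volume $\cV$.

By (\ref{Ptrans}), $A_{g_j}\rightharpoonup A_h$ weakly in $L^2$. The $L^2$-sections with values in $\overline\Gamma$ form a closed convex set, which is therefore weakly closed. Hence $A_h\in\overline\Gamma$ everywhere, and $Ric_h\geq-3h$. Since $\Vol(h)=\cV$, Proposition \ref{AttainProp} shows that $Ric_h+3h$ has a kernel at every point. By (\ref{RicA}) and Lemma \ref{ConeLemma}, the eigenvalues of $A_h$ are $(-a,a,a,a)$, where $2a=\frac16R_h+2$ is a non-negative constant. Consequently the eigenvalues of $Ric_h$ are $(-3,\mu,\mu,\mu)$, with $\mu=4a-3\geq-3$.

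Conversely, let $h\in[g]$ be a Yamabe minimizer with these Ricci eigenvalues. By Proposition \ref{AttainProp}, $\Vol(h)=\cV$. Since $R_h=3\mu-3$ and $|E_h|^2=\frac34(\mu+3)^2$, we have
\begin{align*}
Y=(3\mu-3)\,\cV^{1/2},\qquad Y^2-96\kappa=12\int|E_h|^2\,dv_h=9(\mu+3)^2\,\cV.
\end{align*}
Substituting into (\ref{Theta}) gives $\Theta=\cV^{1/2}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{L2Thm}]
By (\ref{Ybounds}), $Y^2\leq\|R\|_{L^2}^2$. It then follows from (\ref{kappa}) that
\begin{align*}
Y^2-96\kappa=Y^2-\|R\|_{L^2}^2+12\|E\|_{L^2}^2\leq12\|E\|_{L^2}^2.
\end{align*}
Since also $-Y\leq\|R_{-}\|_{L^2}$, inequality (\ref{Linear}) follows from (\ref{MainIneq}). By the Cauchy-Schwarz inequality,
\begin{align}\label{CS}
\big(\|R_{-}\|_{L^2}+\sqrt{12}\,\|E\|_{L^2}\big)^2\leq(4+12)\Big(\frac14\|R\|_{L^2}^2+\|E\|_{L^2}^2\Big)=16\int|Ric|^2\,dv,
\end{align}
and (\ref{L2}) follows.

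If $g$ is Ricci-flat, all terms in (\ref{L2}) vanish. Suppose instead that $\cV=\frac19\int|Ric_g|^2\,dv_g>0$. Then equality holds at each step above. In particular $Y=-\|R_{-}\|_{L^2}$, and Theorem \ref{Main} provides a Yamabe minimizer $h=e^{-2u}g$ of volume $\cV$ with Ricci eigenvalues $(-3,\mu,\mu,\mu)$. By (\ref{Rtrans}),
\begin{align*}
Y\,\cV^{1/2}=\int\big(6|du|^2+R_g\big)e^{-2u}\,dv_g\geq6\int|du|^2e^{-2u}\,dv_g-\|R_{-}\|_{L^2}\,\cV^{1/2}.
\end{align*}
Hence $u$ is constant. By scale invariance, $9\cV=\int|Ric_h|^2\,dv_h=(9+3\mu^2)\cV$, so $\mu=0$.

Conversely, if $Ric_g$ has constant eigenvalues $(-\lambda,0,0,0)$ with $\lambda>0$, we may scale so that $\lambda=3$. Proposition \ref{AttainProp} then gives $\cV=\Vol(g)=\frac19\int|Ric_g|^2\,dv_g$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{TopCor}]
We apply the theorems stated in the first paragraph of the Introduction to metrics with $Ric\geq-3$ whose volumes tend to $\cV$. The theorem of Besson-Courtois-Gallot gives $\cV\geq|d|\Vol(X^4)$, so $(i)$ follows from (\ref{Linear}). Similarly, $(ii)$ follows from Gromov's theorems and (\ref{L2}).

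If $M^4$ is aspherical, Sauer's theorem bounds each $L^2$-Betti number by a universal multiple of $\cV$. Their alternating sum is $\chi(M^4)$, so $\chi(M^4)\leq C\int|Ric|^2\,dv$ by (\ref{L2}). Now $(iii)$ follows from (\ref{CGB}).

Finally, (\ref{kappa}) and (\ref{HT}) give $\|R\|_{L^2}^2\leq96\pi^2(2\chi-3|\tau|)+12\|E\|_{L^2}^2$. By (\ref{Linear}), every metric on $M^4$ therefore satisfies
\begin{align*}
12\Vol_r(M^4)^{1/2}\leq\Big(96\pi^2(2\chi-3|\tau|)+12\|E\|_{L^2}^2\Big)^{1/2}+\sqrt{12}\,\|E\|_{L^2}.
\end{align*}
Letting $\|E\|_{L^2}\rightarrow0$ proves $(iv)$.
\end{proof}

%%%%%%%%%%%%
\section{Appendix: The proof of Theorem \ref{PDEThm}}
%%%%%%%%%%%%

In this section all norms, traces and covariant derivatives, as well as $\sigma_2$, are taken with respect to the fixed metric $g$. By (\ref{Ptrans}), the shifted Schouten tensor of $e^{-2u}g$ is
\begin{align}\label{Au}
A[u]=P_g+\nabla^2u+du\otimes du-\frac12|du|^2g+\frac12e^{-2u}g.
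\end{align}

Let $F=\sigma_2^{1/2}$ on $\Gamma$. By (\ref{sigma2}), $\sigma_2$ is a quadratic form of Lorentzian signature and $\Gamma$ is its future cone. Hence $F$ is concave. Its derivative
\begin{align*}
F^{ij}=\frac{(\tr A)g^{ij}-A^{ij}}{2F(A)}
\end{align*}
is positive definite, since $|A|<\tr A$. Using (\ref{sigma2}) again,
\begin{align}\label{traceF}
\cF:=g_{ij}F^{ij}=\frac{3\tr A}{2F(A)}\geq\sqrt6.
\end{align}

Fix a constant $L$ so large that $A[-L]=P_g+\frac12e^{2L}g$ is positive definite, and let $f=F(A[-L])$. This is a smooth positive function. For $s\in(0,1]$ we consider the equation
\begin{align}\label{Path}
F(A[u])=sf,\qquad A[u]\in\Gamma.
\end{align}
When $s=1$ it has the solution $u=-L$.

\begin{claim}\label{Est}
There is a constant $C$, independent of $s\in(0,1]$, such that every smooth solution of (\ref{Path}) satisfies
\begin{align*}
u\geq-L,\qquad|\nabla u|+|\nabla^2u|\leq C.
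\end{align*}
\end{claim}

We first show that the claim implies the theorem.

\begin{proof}[The proof of Theorem \ref{PDEThm}]
Let $u$ solve (\ref{Path}). By Proposition \ref{IntProp}, the metric $e^{-2u}g$ has Ricci curvature at least $-3$. Hence $\int e^{-4u}\,dv_g\geq\cV>0$, which bounds $\min u$ from above. Together with Claim \ref{Est}, this gives
\begin{align}\label{C2}
\|u\|_{C^2}\leq C,
\end{align}
with $C$ independent of $s$.

Let $I$ be the set of $s\in(0,1]$ for which (\ref{Path}) has a smooth solution. The linearization at a solution has the form
\begin{align*}
\varphi\mapsto F^{ij}\nabla_i\nabla_j\varphi+b^i\nabla_i\varphi-\cF e^{-2u}\varphi.
\end{align*}
This operator is elliptic and its zeroth order coefficient is negative, so it is an isomorphism $C^{2,\alpha}\rightarrow C^{\alpha}$. By the implicit function theorem and elliptic regularity, $I$ is open.

If $s\geq s_0>0$, then by (\ref{Path}) and (\ref{C2}) the tensor $A[u]$ lies in a fixed compact subset of $\Gamma$. The equation is therefore uniformly elliptic, and it is concave in $\nabla^2u$. The Evans-Krylov theorem and the Schauder estimates (see \cite{GT}, Chapters 6 and 17) bound $u$ in every $C^k$, uniformly for $s\geq s_0$. Hence $I$ is closed in $(0,1]$. Since $1\in I$, we conclude that $I=(0,1]$.

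Let $u_j$ be a solution with $s=1/j$. It is bounded in $C^2$ by (\ref{C2}), and $(i)$ holds by construction. Computing $\sigma_2$ with respect to $g_j$ instead of $g$ multiplies it by $e^{4u_j}$, while $dv_{g_j}=e^{-4u_j}dv_g$. The integral in $(ii)$ is therefore $j^{-2}\int f^2\,dv_g$, which tends to zero.
\end{proof}

It remains to prove the estimates. For the unshifted equation, derivative bounds of this kind are due to Guan-Wang \cite{GW}. We use the test function of S.~Chen \cite{Chen}, which controls the first and second derivatives together.

\begin{proof}[Proof of Claim \ref{Est}]
Suppose $\min u<-L$. At a minimum point of $u$, (\ref{Au}) shows that $A[u]-A[-L]$ is positive definite. Since $F^{ij}$ is positive definite on the convex set $\Gamma$, we get $F(A[u])>f\geq sf$ there, a contradiction. Thus $u\geq-L$, and $e^{-2u}\leq e^{2L}$.

From now on, constants depend only on $g$ and $L$. Taking the trace of (\ref{Au}),
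\begin{align}\label{trA}
0<\tr A[u]=\frac16R_g+\Delta u-|\nabla u|^2+2e^{-2u}.
\end{align}
In particular,
\begin{align}\label{GradLap}
|\nabla u|^2\leq\Delta u+C.
\end{align}
Let
\begin{align*}
H=\Delta u+|\nabla u|^2,\qquad N=1+|\nabla u|^2+|\nabla^2u|.
\end{align*}
We compute in an orthonormal frame, writing $A=A[u]$, $u_i=\nabla_iu$, and $u_{ij}=\nabla_i\nabla_ju$. In the next three formulas, the terms that come from commuting derivatives, or from differentiating $P_g$ and $e^{-2u}$, are all $O(N)$:
\begin{align*}
\nabla_i\nabla_jH&=\Delta u_{ij}+2u_{ik}u_{jk}+2u_k\nabla_ku_{ij}+O(N),\\
\Delta A_{ij}&=\Delta u_{ij}+2u_{ik}u_{jk}+u_j\nabla_i\Delta u+u_i\nabla_j\Delta u\\
&\qquad-\big(|\nabla^2u|^2+u_k\nabla_k\Delta u\big)g_{ij}+O(N),\\
2u_k\nabla_kA_{ij}&=2u_k\nabla_ku_{ij}+2u_ju_{ik}u_k+2u_iu_{jk}u_k-2u_ku_{\ell}u_{k\ell}\,g_{ij}+O(N).
\end{align*}
Since $\nabla_iH=\nabla_i\Delta u+2u_{ik}u_k$, these combine to give
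\begin{align}\label{Bochner}
\begin{split}
\Delta A_{ij}+2u_k\nabla_kA_{ij}&=\nabla_i\nabla_jH+u_j\nabla_iH+u_i\nabla_jH\\
&\qquad-\big(|\nabla^2u|^2+u_k\nabla_kH\big)g_{ij}+O(N).
\end{split}
\end{align}

Differentiating (\ref{Path}) once gives $F^{ij}\nabla_kA_{ij}=s\nabla_kf$. Differentiating again and using concavity gives $F^{ij}\Delta A_{ij}\geq s\Delta f$. Therefore
\begin{align*}
F^{ij}\big(\Delta A_{ij}+2u_k\nabla_kA_{ij}\big)\geq-CN.
\end{align*}
At a maximum point $x_0$ of $H$ we have $\nabla H=0$ and $\nabla^2H\leq0$. Contracting (\ref{Bochner}) with $F^{ij}$ at $x_0$, we find
\begin{align*}
-CN\leq\cF\big(-|\nabla^2u|^2+CN\big).
\end{align*}
By (\ref{traceF}), it follows that $|\nabla^2u|^2\leq CN$ at $x_0$. On the other hand, (\ref{GradLap}) gives $N\leq C(1+|\nabla^2u|)$. Hence $N(x_0)\leq C$, and so $H\leq C$ on all of $M^4$.

Combined with (\ref{GradLap}), this bounds $|\nabla u|$ and $\Delta u$. By (\ref{trA}), $\tr A$ is then bounded, and so is $A$, because $|A|<\tr A$ in $\Gamma$. Finally, (\ref{Au}) gives the bound on $\nabla^2u$.
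\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{M\'etriques riemanniennes et courbure}, J. Differential Geom. \textbf{4} (1970), 383--424.

\bibitem{BCG} G. Besson, G. Courtois, and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky, and P. C. Yang, \emph{An equation of Monge-Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. (2) \textbf{155} (2002), 709--787.

\bibitem{Chen} S.-Y. S. Chen, \emph{Local estimates for some fully nonlinear elliptic equations}, Int. Math. Res. Not. (2005), no. 55, 3403--3425.

\bibitem{Ehrlich} P. Ehrlich, \emph{Metric deformations of curvature I: local convex deformations}, Geom. Dedicata \textbf{5} (1976), 1--23.

\bibitem{Gallot} S. Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque \textbf{157--158} (1988), 191--216.

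\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gr82} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem{Gr86} M. Gromov, \emph{Large Riemannian manifolds}, Curvature and topology of Riemannian manifolds (Katata, 1985), Lecture Notes in Math. \textbf{1201}, Springer, 1986, 108--121.

\bibitem{GVW} P. Guan, J. Viaclovsky, and G. Wang, \emph{Some properties of the Schouten tensor and applications to conformal geometry}, Trans. Amer. Math. Soc. \textbf{355} (2003), 925--933.

\bibitem{GW} P. Guan and G. Wang, \emph{Local estimates for a class of fully nonlinear equations arising from conformal geometry}, Int. Math. Res. Not. (2003), no. 26, 1413--1432.

\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, \emph{A fully nonlinear equation on four-manifolds with positive scalar curvature}, J. Differential Geom. \textbf{63} (2003), 131--154.

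\bibitem{Kot} D. Kotschick, \emph{On the Gromov-Hitchin-Thorpe inequality}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{326} (1998), 727--731.

\bibitem{LeBrun} C. LeBrun, \emph{Ricci curvature, minimal volumes, and Seiberg-Witten theory}, Invent. Math. \textbf{145} (2001), 279--316.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{PW} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1031--1045.

\bibitem{Sam} A. Sambusetti, \emph{An obstruction to the existence of Einstein metrics on 4-manifolds}, Math. Ann. \textbf{311} (1998), 533--547.

\bibitem{Sauer} R. Sauer, \emph{Amenable covers, volume and $L^2$-Betti numbers of aspherical manifolds}, J. Reine Angew. Math. \textbf{636} (2009), 47--92.

\bibitem{Yuan} R. Yuan, \emph{The partial uniform ellipticity and prescribed problems on the conformal classes of complete metrics}, preprint, 2022.

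\end{thebibliography}

\end{document}
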